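\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\St}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Ord}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\frac{dE_{\rm rad}}{d\omega}}

\title{\bf Soft logarithms beyond the leading tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the highest power of $\log\omega$ at each post-Minkowskian (PM) order of the gravitational scattering waveform, keeping the full dependence on the product of frequency and impact parameter. For two bodies it equals the coefficient of $\log\omega$ in the tree-level waveform times an elementary function. This fixes every term $\omega^{n-1+k}(\log\omega)^n$ at its leading order in $G$, for all $n\ge1$ and $k\ge0$ and in all harmonics, whereas existing all-order soft theorems and conjectures concern $k=0$. For $k=1$ we also obtain the dependence on angular momentum and time delay at finite deflection. It yields the terms $G^{2n+2}\omega^{2n}(\log\omega)^{2n-1}$ of the energy spectrum in closed form for all $n$, velocities and masses, starting with the $\omega^2\log\omega$ term at $\Ord(G^4)$.
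\end{abstract}

\tableofcontents

\section{Introduction}

At low frequency, the waveform of a gravitational scattering event is insensitive to most details of the encounter. Its $1/\omega$ pole is the memory effect \cite{Weinberg}. The long range of gravity adds terms $\log\omega$ and $\omega(\log\omega)^2$, which are again functions of the asymptotic momenta \cite{LogSoft,Proofs}. These are the first members of the tower $\omega^{n-1}(\log\omega)^n$ of leading logarithms (LL).

Alessio, Di Vecchia and Heissenberg \cite{ADH} used these terms to compute the energy spectrum through $\omega^2(\log\omega)^2$, and conjectured the whole LL tower. Their two-body formula agrees with the probe limit \cite{FMR} and has an electromagnetic counterpart \cite{KKSS}. For more bodies, the Newtonian analysis of \cite{KKMSS} corrected the conjecture and led to a new relativistic one, tested at the next post-Newtonian (PN) order in \cite{KK}. Fontaine \cite{Fontaine} identified an interaction that reproduces the harmonics on which the two conjectures agree, at the leading PM order of each term.

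The subleading towers $\omega^{n-1+k}(\log\omega)^n$, $k\ge1$, depend on the impact parameter $b$ and have been studied mostly at fixed order in $G$. The role of angular momenta in the $\omega\log\omega$ term was found in \cite{GS}, and the tree-level terms $\omega^k\log\omega$ were discussed in \cite{GHR,Akhtar}. Explicit waveforms are available at one loop \cite{OneLoop}, at two loops for small velocities \cite{TwoLoop}, and at higher orders in the probe limit \cite{Probe}. For the spectrum, the $\omega^2\log\omega$ term is known in closed form at $\Ord(G^3)$ \cite{ADH}, while the $\Ord(G^4)$ spectrum has been obtained as a PN series \cite{BDDG}.

In this work we obtain all-order results for the subleading towers. The main one is Eq.~\eqref{eq:main}, which gives the coefficient of $G^n(\log\omega)^n$ in the two-body waveform as an exact function of $\omega b$. It thus fixes every tower at its leading PM order, and Eq.~\eqref{eq:Nbody} does the same for any number of bodies. We then go further for the next-to-leading logarithms (NLL), $k=1$. We determine them through relative order $G^2$, up to a function of the momenta that we do not compute. This function drops out of the spectrum at even orders in $G$, where we arrive at the closed formula \eqref{eq:NLLeven}.

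The results follow from an evolution equation in $\log\omega$, similar to the renormalization group equations for radiative multipoles \cite{GR}. Its ingredients are the logarithmic drift of the worldlines \cite{LogSoft,BC} and the mass tail \cite{BD}. A related idea appears in \cite{KP}, where the highest logarithms of time-domain waveforms are generated by a change of clock and checked through 2PN. To derive the equation we transport the Weyl tensor along null infinity, as is done for late-time tails in \cite{Tails}, and split its harmonics into two sectors as in \cite{Fontaine}. The derivation is order by order in $G$ and assumes the existence of matched expansions in powers and logarithms. We do not address their convergence or prove existence theorems for Einstein's equations.

Section~\ref{sec:wave} states the evolution equation and solves it. Section~\ref{sec:spec} contains the applications to the spectrum and the Newtonian checks. The equation is derived in Section~\ref{sec:time}, and two appendices collect integrals and algebra.

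\section{Low-frequency waveform}
\label{sec:wave}

We use mostly-plus signature and the normalization of \cite{ADH},
\begin{equation}
g_{\mu\nu}-\eta_{\mu\nu}\simeq\frac{4G}{r}\,w_{\mu\nu}(u,n)\,,\qquad
\tilde w=\int du\,e^{i\omega u}\,w\,,\qquad w=\eps^\mu\eps^\nu w_{\mu\nu}\,,
\end{equation}
with $k^\mu=\omega n^\mu$ and $\eps\cdot n=\eps\cdot\eps=0$. All momenta $p_a=m_av_a$ are future directed, $P$ is the total momentum, and
\begin{equation}
E=-n\cdot P\,,\qquad \sigma_{ac}=-v_a\cdot v_c\,,\qquad
h_{ac}=\frac{\sigma_{ac}(2\sigma_{ac}^2-3)}{(\sigma_{ac}^2-1)^{3/2}}\,.
\end{equation}
For two bodies we drop the labels and set $p_\infty=\sqrt{\sigma^2-1}$. We measure lengths in units of the size of the encounter and write $L=\log\omega$ and $x=GE\omega L$.

\subsection{An evolution equation for the logarithms}

Consider two eternal straight lines $y_a+v_a\tau$. Their tree-level waveform is \cite{KT,Tree}
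\begin{equation}\label{eq:tree}
\tilde w^{\rm tree}=\frac{4\pi Gm_1m_2}{p_\infty}\int\frac{d^2q_\perp}{(2\pi)^2}\,e^{-iq_1\cdot y_1-iq_2\cdot y_2}\,M\,,
\end{equation}
where $q_1+q_2=k$, $q_a\cdot v_a=0$, and $q_\perp$ is the part of $q_2$ orthogonal to both velocities. With $\omega_a=-k\cdot v_a$, $A_a=\eps\cdot v_a/\omega_a$ and $A=A_1-A_2$,
\begin{equation}\label{eq:M}
\begin{gathered}
M=\frac{4\mathcal P^2+4\sigma\mathcal P\mathcal Q+(\sigma^2-\frac12)\mathcal Q^2}{q_1^2q_2^2}-(\sigma^2-\tfrac12)A^2\,,\\
\mathcal P=-\omega_1\omega_2A\,,\qquad \mathcal Q=\eps\cdot(q_1-q_2)+q_1^2A_1-q_2^2A_2\,.
\end{gathered}
\end{equation}
The coefficient $\C$ of $\log\omega$ comes from the region $\omega\ll|q_\perp|\ll1/b$,
\begin{equation}\label{eq:C}
\C=-\frac{2Gm_1m_2}{p_\infty}\left[e^{-iq_1\cdot y_1-iq_2\cdot y_2}M\right]_{-2}.
\end{equation}
Here $[\,\cdot\,]_{-2}$ instructs us to expand the exponential in powers of $y_a$, expand $M$ at large $q_\perp$, average over the direction of $q_\perp$, and take the coefficient of $|q_\perp|^{-2}$. Equivalently, one replaces $K_0\to-I_0$ and $K_1\to I_1$ in the usual Bessel representation. Thus $\C$ is a known entire function of $\omega$. It is unchanged when $y_a$ slides along $v_a$, and a common translation by $y$ multiplies it by $e^{-ik\cdot y}$.

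Now take a general process. By its \emph{hard data} we mean the asymptotic momenta, the offsets $y_a$ of the incoming and outgoing lines, and the waveform emitted during the encounter. We first treat these as independent of $G$ and call all other powers of $G$ explicit. The \emph{depth} of a term is its number of explicit powers of $G$ minus its number of logarithms.

We show in Section~\ref{sec:time} that no term of $\tilde w$ has negative depth, and that the depth-zero part $W$ obeys
\begin{equation}\label{eq:RG}
\frac{\partial W}{\partial L}=2iGE\omega\,W+\frac12\,\C_{\rm in}+\frac12\,\C_{\rm out}\,.
\end{equation}
Here $\C_{\rm in/out}$ is the sum of \eqref{eq:C} over the incoming or outgoing pairs, evaluated at the running offsets
\begin{equation}\label{eq:run}
y_a(L)=y_a+GL\Big(2P\pm\sum_{c\ne a}h_{ac}\,p_c\Big)\,.
\end{equation}
The upper sign applies to incoming bodies, and the sum runs over the state to which $a$ belongs. The initial value $W_0$ is the logarithm-free contribution of the encounter, a Laurent series starting at $1/\omega$.

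For two bodies, \eqref{eq:run} is a common translation by $(2\pm h)GLP$, up to slides along the worldlines. Equation~\eqref{eq:RG} then integrates to
\begin{equation}\label{eq:two}
W=e^{2ix}\left[W_0+\C_i\,\frac{e^{ihx}-1}{2iGEh\omega}+\C_f\,\frac{1-e^{-ihx}}{2iGEh\omega}\right],
\end{equation}
where $\C_{i,f}$ are evaluated on the initial and final lines at $L=0$.

\subsection{PM expansion}

In a purely gravitational encounter at large impact parameter, the hard data themselves have an expansion in $G$. At zeroth order the outgoing lines continue the incoming ones and $W_0=0$. Since the depth is never negative, $L^n$ is the highest power at order $G^n$, and its coefficient involves only the zeroth-order data. From \eqref{eq:two}, the sum of all terms $G^nL^n$ is
\begin{equation}\label{eq:main}
\boxed{\;\tilde w\big|_{\rm highest}=\omega^{2iGE\omega}\;\frac{\sin\left(GEh\,\omega\log\omega\right)}{GEh\,\omega}\;\C\;}
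\end{equation}
In other words, the coefficient of $(\log\omega)^n$ at $n-1$ loops is
\begin{equation}\label{eq:coeff}
\frac{(2+h)^n-(2-h)^n}{2h\,n!}\,(iGE\omega)^{n-1}\,\C\,.
\end{equation}
For any number of weakly deflected bodies, the same argument gives
\begin{equation}\label{eq:Nbody}
\tilde w\big|_{\rm highest}=\frac{\omega^{2iGE\omega}}{2}\int_{-L}^{L}dL'\sum_{a<c}\C_{ac}\Big|_{y_d\,\to\,y_d+GL'\sum_{e\neq d}h_{de}p_e}\,.
\end{equation}
Both formulas also hold for spinning bodies, with $\C$ taken from the spinning tree-level waveform, because only the masses contribute to the drift \eqref{eq:run}.

The term of order $(\omega b)^k$ in $\C$ generates the $k$th subleading tower. Let $b=y_1-y_2$ be orthogonal to both velocities and define the gauge-invariant combinations $\beta_a=\eps\cdot b+A_a\,k\cdot b$. As shown in Appendix~\ref{app:C},
\begin{equation}\label{eq:Cexp}
\begin{split}
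\C=2Gm_1m_2\,\omega_1\omega_2\,e^{-ik\cdot y_2}\bigg\{&h\Big(A^2-iA\beta_1-\frac12\beta_1^2\Big)\\
&-\frac{\sigma\beta_1\beta_2}{p_\infty^3}-\frac{(2\sigma^2-3)\,\omega_1\omega_2b^2A^2}{4p_\infty^5}+\Ord(b^3)\bigg\}\,.
\end{split}
\end{equation}
Together, \eqref{eq:coeff} and \eqref{eq:Cexp} give the towers $k=0,1,2$ explicitly for all $n$. The $A^2$ term reproduces the LL coefficients of \cite{ADH}. These include the two-loop $\omega^2(\log\omega)^3$ term, which was compared there with 2PN results.

\subsection{Next-to-leading logarithms at finite deflection}
\label{ssec:NLL}

We now take two spinless bodies and keep the hard data exact. For the initial or final state, define
\begin{equation}\label{eq:F}
F=\sum_{a=1,2}S(p_a,J_a)-S(P,J_1+J_2)\,,\qquad
S(p,J)=-i\,\frac{(\eps\cdot p)^2}{k\cdot p}+\frac{(\eps\cdot p)\,\eps_\mu J^{\mu\nu}k_\nu}{k\cdot p}\,,
\end{equation}
with $J_a^{\mu\nu}=y_a^\mu p_a^\nu-y_a^\nu p_a^\mu$. The function $S$ is the sum of the leading and subleading soft factors \cite{Weinberg,CS}. For $y_2=0$ one finds $F=m_1m_2\omega_1\omega_2(iA^2+A\beta_1)/(E\omega)$. Comparison with \eqref{eq:Cexp}, extended to any origin by translation covariance, gives
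\begin{equation}\label{eq:CF}
\C=-2iGEh\omega\,F+\Ord(\omega^2)\,.
\end{equation}

The coefficient of $(\omega L)^n$ in $\tilde w$ has the dimension of mass times (length)$^{n+1}$ and contains at least $n$ explicit powers of $G$. Terms of second or higher order in the hard part of $\partial_uw$ carry at least one further explicit $G$. As $\partial_uw=\Ord(G)$, they are $\Ord(G^{n+3})$. The remaining terms are polynomial in $G$, in the offsets and in the coefficients of $W_0$, and analytic in the momenta (Section~\ref{ssec:match}). By dimensional analysis, those with $n$ explicit powers of $G$ are linear in the hard lengths, and those with $n+1$ depend on the momenta only.

Up to corrections of these same two types, angular momentum is conserved and $W_0=F_f-F_i+\Ord(\omega)$, by \eqref{eq:high} below. Using \eqref{eq:CF} in \eqref{eq:two}, we obtain to NLL accuracy
\begin{equation}\label{eq:NLL}
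\tilde w=e^{2ix}\left[F_f\,e^{-ihx}-F_i\,e^{ihx}\right]+\sum_{n\ge0}(\omega L)^n\left[G^{n+1}R_n+\Ord(G^{n+3})\right].
\end{equation}
The $R_n$ are analytic functions of the momenta and of the direction of emission. The $1/\omega$ terms of $F_{i,f}$ give the elastic LL formula of \cite{ADH}, to which radiation adds corrections of relative order $G^3$. The $\omega^0$ terms contain the dependence of the whole NLL tower on angular momentum and time delay.

\section{Energy spectrum in the soft limit}
\label{sec:spec}

We work in the center-of-mass frame, where $E=E_1+E_2$ is the total energy and $p=m_1m_2p_\infty/E$ is the momentum of either body. The spectrum is
\begin{equation}
\spec=\frac{2G}{\pi}\,\omega^2\langle\tilde w\cdot\tilde w^*\rangle\,,\qquad
\langle X\cdot Y\rangle=\int\frac{d\Omega}{4\pi}\,X^{\rm TT}_{ij}Y^{\rm TT}_{ij}\,.
\end{equation}

\subsection{Highest logarithms}

Since $E$ does not depend on the angles, \eqref{eq:main} gives
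\begin{equation}\label{eq:spechigh}
\spec\bigg|_{\rm highest}=\frac{2G}{\pi}\left[\frac{\sin hx}{GEh}\right]^2\langle\C\cdot\C^*\rangle\,.
\end{equation}
This is the coefficient of $G^{2n+1}(\log\omega)^{2n}$ for all $n\geq1$, as a function of $\omega b$.

Write $F=if/\omega+g$ with real tensors $f$ and $g$. The limit $\omega b\to0$ of \eqref{eq:spechigh} is $(8G/\pi)\,\Phi\sin^2hx$, where (Appendix~\ref{app:int})
\begin{equation}\label{eq:Phi}
\Phi=\langle f\cdot f\rangle=E^2-m_1m_2\sigma-\frac{m_1^2(m_1+2m_2\sigma)}{m_2\,p_\infty}\,\eta_1-\frac{m_2^2(m_2+2m_1\sigma)}{m_1\,p_\infty}\,\eta_2
\end{equation}
and $\eta_a=\operatorname{arcsinh}(p/m_a)$. The function $\mathcal H$ of \cite{ADH} equals $2\Phi$, so this limit agrees with their resummed spectrum.

\subsection{Next-to-leading logarithms}

The NLL terms with odd powers of $\omega$ are simple. Late and early tails produce $\log(-i\omega)$ and $\log(i\omega)$ respectively, and by \eqref{eq:target} the imaginary parts of these logarithms multiply the LL spectrum by $1+\pi GE\omega(2-h)$. We concentrate on the even powers, $\omega^{2n}L^{2n-1}$.

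The square of the first term in \eqref{eq:NLL} contributes
\begin{equation}\label{eq:interf}
\frac{4G}{\pi}\,\omega\sin(2hx)\,\langle g_f\cdot f_i-f_f\cdot g_i\rangle\,.
\end{equation}
Place the center of mass at the origin. Then $g=-t_0f+g^J$, where $t_0$ is the time of closest approach of the two asymptotic lines and $g^J$ is proportional to $J=pb$. Let $\Delta=t_{0,f}-t_{0,i}$ be the time delay and $\Theta$ the deflection angle. Reflection symmetry makes the $J$-dependent part of \eqref{eq:interf} odd in $\Theta$, and the $\Delta$-dependent part even. Hence
\begin{equation}\label{eq:bracket}
\langle g_f\cdot f_i-f_f\cdot g_i\rangle=J\Theta\,\K-\Delta\,\Phi+\Ord(G^3)\,.
\end{equation}
The integral $\K$ is evaluated in Appendix~\ref{app:int},
\begin{equation}\label{eq:K}
\K=E-\frac{m_1^2\eta_1+m_2^2\eta_2}{p}+\frac{E_1E_2-p^2}{2p^2E}\,\Phi\,.
\end{equation}

The unknown $R_n$ contribute to $\omega^{2n}L^{2n-1}$ an explicit factor $G^{2n+1}$ times a rotation-invariant analytic function of the momenta. Such a function is even in $\Theta=\Ord(G)$, so it contributes at orders $G^{2n+1}$ and $G^{2n+3}$, but not at $G^{2n+2}$. The same holds for a change of the scale in $L$. The $\Ord(G^{2n+2})$ coefficient is therefore fixed by the $\Ord(G^2)$ part of \eqref{eq:bracket}.

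At this order radiation reaction changes neither $\Theta$ nor $\Delta$, since both are even under time reversal while the force is odd. They follow from the 2PM radial action \cite{Westpfahl},
\begin{equation}
\chi=\frac{3\pi G^2m_1^2m_2^2(m_1+m_2)(5\sigma^2-1)}{4EJ}\,,\qquad
J\Theta_{\rm 2PM}=\chi\,,\qquad\Delta_{\rm 2PM}=\frac{\partial\chi}{\partial E}\bigg|_J\,.
\end{equation}
Using $d\sigma/dE=E/(m_1m_2)$ and $E_1E_2+p^2=m_1m_2\sigma$, we find $\chi\K-\Phi\,\partial_E\chi=\chi E\rho$ with
\begin{equation}\label{eq:rho}
\rho=1-\frac{m_1^2\eta_1+m_2^2\eta_2}{m_1m_2\,p_\infty}-\frac{\sigma(15\sigma^2-19)\,\Phi}{2m_1m_2(\sigma^2-1)(5\sigma^2-1)}\,.
\end{equation}
For every $n\ge1$, we conclude that
\begin{equation}\label{eq:NLLeven}
\boxed{\;\left(\spec\right)^{\Ord(G^{2n+2})}_{\omega^{2n}(\log\omega)^{2n-1}}
=\frac{(-1)^{n-1}(2GEh)^{2n-1}}{(2n-1)!}\;\frac{3G^3E\,m_1m_2(m_1+m_2)(5\sigma^2-1)}{b\,p_\infty}\;\rho\;}
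\end{equation}
The case $n=1$ is the $\Ord(G^4)$ correction to the $\omega^2\log\omega$ term of \cite{ADH}. With $m=m_1+m_2$ and $\nu=m_1m_2/m^2$, its PN expansion begins as
\begin{equation}\label{eq:PN}
\left(\spec\right)^{\Ord(G^4)}_{\omega^2\log\omega}=\frac{G^4m^5\nu^2}{b\,p_\infty^2}\left[-\frac{96}{5}+\left(\frac{904}{35}-\frac{288}{35}\,\nu\right)p_\infty^2+\Ord(p_\infty^4)\right].
\end{equation}
This prediction can be tested against the series of \cite{BDDG}. We have not carried out that comparison.

\subsection{Newtonian limit}

The Kepler problem tests \eqref{eq:main} to all orders in $G$ and $\omega b$. Let $\kappa=Gm\omega/p_\infty^3$, the Newtonian limit of $-GEh\omega$. The quadrupole waveform is $e^{\pi\kappa/2}$ times a linear combination of $K_{i\kappa}(z)$ and $K'_{i\kappa}(z)$, where $z$ is $\kappa$ times the eccentricity \cite{Kepler}. As $G\to0$, $z\to\omega b/p_\infty$ and the coefficients reduce to the tree-level ones. From $K_{i\kappa}=\pi(I_{-i\kappa}-I_{i\kappa})/(2i\sinh\pi\kappa)$, the highest logarithms are
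\begin{equation}
K_{i\kappa}(z)\to-I_0(z)\,\frac{\sin\kappa L}{\kappa}\,,\qquad K'_{i\kappa}(z)\to-I_1(z)\,\frac{\sin\kappa L}{\kappa}\,.
\end{equation}
This reproduces \eqref{eq:main}, whose overall phase is a 1.5PN correction.

We can also test \eqref{eq:bracket} at $\Ord(G^3)$. Here $\K\to\frac45m\nu p_\infty^2$ and $J\Theta\to2Gm^2\nu/p_\infty$. The asymptotic motion is $|t-t_0|\simeq r/p_\infty-(Gm/p_\infty^3)\log(r/r_0)$, and the Kepler orbit has $\Delta\simeq(2Gm/p_\infty^3)[1+\log(b/2r_0)]$. In the LL spectrum, this delay amounts to shifting $L$ by $1+\log(b/2r_0)$.

The $R_n$ are also accessible in this limit. The quadrupole integral along the outgoing leg is proportional to $\Gamma(2-i\kappa)(-i\omega r_0/p_\infty)^{i\kappa}$, and similarly for the incoming leg. This shifts $L$ by a further $\gamma_E-1+\log(r_0/p_\infty)$. Altogether, the logarithmic $\omega^2$ terms are
\begin{equation}
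\frac{G^3m^4\nu^2}{\pi p_\infty^2}\,\omega^2\left[\frac{32}{15}\log^2\frac{e^{\gamma_E}\omega b}{2p_\infty}-\frac{64}{5}\log\omega\right],
\end{equation}
as found in \cite{ADH}. The coefficient $-64/5$ comes entirely from $J\Theta\,\K$.

\section{Time domain}
\label{sec:time}

We now derive \eqref{eq:RG}. There is no incoming radiation, and the velocities within each asymptotic state are pairwise distinct. At each order in $G$, we assume that the metric has expansions in powers and logarithms in two regions. In the \emph{bulk}, the distance $R$ from the encounter is large at fixed $u/r\ne0$. In the \emph{wave zone}, $r$ is large at fixed $u$. The two expansions match for $1\ll|u|\ll r$.

Write the large-$|u|$ expansion of $w$ as a constant plus $\sum_{n\ge1}c_n^\pm(s)\,u^{-n}$, with $s=\log|u|$, and encode the two tails in
\begin{equation}
\T_\pm(s)=\pm\sum_{n\ge1}\frac{(i\omega)^{n-1}}{(n-1)!}\,c_n^\pm(s)\,.
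\end{equation}
The Fourier integral of $u^{-n}$ is logarithmic for $1\ll|u|\ll1/\omega$ through the term $(i\omega u)^{n-1}$ of the exponential. The highest logarithms of $\tilde w$ are thus given by
\begin{equation}\label{eq:W}
W=W_0+\int_0^tds\,(\T_++\T_-)
\end{equation}
at $t=-L$. The Laurent coefficients of $W$ are moments of $\partial_uw$.

The tree-level integral \eqref{eq:tree} contains $\log|\omega|$ but no $\operatorname{sgn}\omega$ term, so its two tails are equal, $\T_\pm=-\C/2$. Equation~\eqref{eq:RG} follows once we show that, at depth one,
\begin{equation}\label{eq:target}
\T_-=-\tfrac12\,\C_{\rm in}\,,\qquad\T_+=-\tfrac12\,\C_{\rm out}-2iGE\omega\,W\,.
\end{equation}

\subsection{Tails at order $G$}
\label{ssec:G}

We first prove \eqref{eq:target} at order $G$ for any \emph{linear process}. By this we mean a conserved flat-space source $T^{\mu\nu}$ made of incoming lines, an arbitrary bounded region, and outgoing lines. Its linear waveform is $w_0$, with Fourier transform $W$. The first equation in \eqref{eq:target} is then a consequence of causality.

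For the second, write $T=T_{\rm out}+\delta T$, where $T_{\rm out}$ consists of the outgoing lines extended to all times. By Huygens' principle, the linear field of $\delta T$ vanishes near these lines at late times. The matter terms at order $G$ therefore give the same tail as for eternal lines. For the field terms we use $\mathfrak h^{\mu\nu}=\eta^{\mu\nu}-\sqrt{-g}\,g^{\mu\nu}$ in harmonic gauge,
\begin{equation}\label{eq:relaxed}
\Box\mathfrak h^{\mu\nu}=-16\pi G|g|T^{\mu\nu}+\mathfrak h^{\alpha\beta}\partial_\alpha\partial_\beta\mathfrak h^{\mu\nu}+(\partial\mathfrak h\,\partial\mathfrak h)^{\mu\nu}+\cdots\,.
\end{equation}
After moving the derivatives onto the sources, the quadratic field at the detector $X$ is an integral of two copies of $T$, at points $y$ and $y'$, against
\begin{equation}\label{eq:kerneldef}
Z=\int d^4z\;G_R(X-z)\,G_R(z-y)\,G_R(z-y')\,,\qquad\Box G_R=-\delta\,.
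\end{equation}
This kernel vanishes if $y-y'$ is timelike. With $u_y=-n\cdot y$, its large-$r$ limit is (Appendix~\ref{app:int})
\begin{equation}\label{eq:kernel}
32\pi^2rZ\to\theta(u-u_y)\,\theta(u-u_{y'})\left[Z_0(y-y')-\delta(u_y-u_{y'})\log\frac{u-u_y}{r}\right],
\end{equation}
where $Z_0$ is independent of $u$.

Late points of the outgoing lines lie in the timelike future of all of $\delta T$. In every term containing $\delta T$, both $u_y$ and $u_{y'}$ are therefore bounded above, and for large $u$ only the logarithm in \eqref{eq:kernel} depends on $u$. Its delta function evaluates the vertex on the plane wave $w_0^{\mu\nu}(-n\cdot z)$.

Conservation of $T$ gives $n_\mu w_0^{\mu\nu}=-P^\nu$. Each $\partial\mathfrak h\,\partial\mathfrak h$ term then vanishes, because its factors of $n$ are contracted with $\eps$, with $n$ or with $\partial_uw_0$. The other quadratic term in \eqref{eq:relaxed} adds to $w$ the tail \cite{BD}
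\begin{equation}\label{eq:tail}
2GE\int_{-\infty}^udu'\,w_0''(u')\,\log\frac{u-u'}{r}\,.
\end{equation}
Its large-$u$ expansion contributes $-2iGE\omega W$ to $\T_+$, which proves the claim. The $\log r$ is removed by passing to radiative coordinates, $x^\mu\to x^\mu-2GP^\mu\log r$.

\subsection{The bulk}

We measure all fields in units of $G$, so that each nonlinearity carries an explicit $G$. Set $\log R=t+\log(R/R_0)$ and count $t$ as the logarithm. Einstein's equations then hold separately at each depth. We proceed by induction on the order in $G$, assuming that no negative depth has occurred and that the tails have depth at least one. The induction is closed in Section~\ref{ssec:match}.

At fixed $t$, the depth-zero fields solve the linearized equations, with straight worldlines, and the depth-one fields solve the second-order equations. The harmonic-gauge field of body $c$ is $4Gm_c(v_{c\mu}v_{c\nu}+\frac12\eta_{\mu\nu})/\sqrt{x^2+(v_c\cdot x)^2}$, and the geodesic equation gives
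\begin{equation}
\frac{d^2x_a}{d\tau^2}=-\frac{\operatorname{sgn}\tau}{\tau^2}\sum_{c\ne a}Gm_c\left[h_{ac}\,v_c+\frac{v_a}{(\sigma_{ac}^2-1)^{3/2}}\right]+\Ord(\tau^{-3})\,.
\end{equation}
Integrating twice, dropping the slide along $v_a$ and passing to radiative coordinates, we find that the offsets are given by \eqref{eq:run} at $L=-t$. Forces and torques due to spins and higher multipoles fall off too fast to generate such logarithms.

For $u<0$ the retarded solution is unique. Through depth one it is the second-order solution for eternal incoming lines with these offsets. This proves the first equation in \eqref{eq:target}.

For $u>0$ the same holds with the outgoing lines, up to $\Ord(G)$ changes of their parameters and up to a linear vacuum solution $H$ that is regular inside the future light cone. The solution $H$ is fixed, up to gauge, by its waveform. Indeed, a Cartesian Weyl component that is homogeneous of degree $-j$, $j\ge3$, obeys $[\nabla^2-j(j-2)]\psi=0$ on the unit hyperboloid. Its radiation field is the Dirichlet datum, and the maximum principle applies. It remains to determine the waveform of $H$.

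\subsection{The wave zone}

We use Newman--Unti coordinates \cite{NP} and set $t=\log r$. Let $X_0$ be the coefficient of $r^{-3}$ in the Weyl scalar $\Psi_2$, $X_1$ that of $r^{-4}$ in $\Psi_1$, and $X_n$ that of $r^{-n-3}$ in $\Psi_0$ for $n\ge2$. They are polynomials in $t$ at each order in $G$. The $r^{-4}$ term of $\Psi_0$ is fixed by $\partial_tX_1$. With $X_{-1}=\partial_uw$, the Bianchi identities take the form \cite{NP}
\begin{equation}\label{eq:transport}
\partial_uX_n=d_nX_{n-1}+(\text{linear terms with }\partial_t)+G\,(\text{nonlinear terms})\,,\qquad n\ge0\,.
\end{equation}
The nonlinear terms are polynomials in the $X_j$, in $w$, and in their derivatives and conjugates. We eliminate $\partial_uX_j$ from them by means of \eqref{eq:transport}.

Up to normalization, $d_0=\eth^2$ and $d_1=d_2=\eth$. For $n\ge3$, $d_n$ multiplies the harmonic $\ell$ by $(\ell-n+1)(\ell+n)$. The product $d_n\cdots d_0$ thus annihilates precisely the harmonics $2\le\ell\le n-1$. We call these the \emph{low} harmonics of $X_n$, or of the $\omega^{n-1}$ term of a waveform, and we call $\ell\ge n$ \emph{high}.

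A \emph{state} $\St$ is a solution of the linear system with constant $w$, so that its $X_n$ are polynomials in $u$. Straight lines define states. The low harmonics of these $X_n$ vanish, since the $1/r$ expansion of an outgoing multipole wave terminates. A linear burst with Fourier transform $\delta W$ changes the state by an amount that we call $\D\,\delta W$. The $u^0$ term of $X_n$ changes by $d_n\cdots d_0$ acting on $\int du\,(-u)^n\partial_u\delta w/n!$. Thus $\D$ is blind to the low harmonics and injective on the high ones.

At large $|u|$, the $X_n$ are sums of terms $u^as^jt^l$. Integration in $u$ lowers the depth only if $a=-1$. Nonlinear terms have depth at least one, and at least two if $a<0$. It follows that the depth-one terms with $a<0$ are successive primitives of the tail, and do not depend on $t$. The depth-zero terms form a state $\St(s,t)$.

We now follow $u$ from $-r$ to $r$ at fixed $t$. The variable $s$ runs from $t$ down to $0$, the encounter is crossed, and $s$ runs back up to $t$. Along this path the state changes as it would under a sequence of linear bursts,
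\begin{equation}\label{eq:path}
d\St=\D\,dW\,,\qquad dW=\T_-|ds|\,,\quad W_0\,,\quad\T_+ds
\end{equation}
on the three portions.

For a low harmonic $\ell$ of $X_n$, consider
\begin{equation}
Y=\sum_{j=\ell+1}^{n}\frac{(-u)^{n-j}}{(n-j)!}\,d_n\cdots d_{j+1}X_j\,.
\end{equation}
The terms $d_jX_{j-1}$ cancel in $\partial_uY$, because $d_{\ell+1}=0$ on this harmonic. Let $N$ denote the depth-one $u^0$ terms of these combinations, which generalize the Newman--Penrose constants. The $\partial_t$ terms do not change $N$. At the relevant depth they involve only $\partial_t\St$, which by \eqref{eq:path} is the same polynomial along the whole path. Cubic terms do not change $N$ either, since they start at depth two with polynomials in $u$.

The remaining source of $Y$ is quadratic. Linearize it about a state $\St$, and integrate by parts using \eqref{eq:transport}. It becomes $\pi_\St(u)\,\delta w$ plus a total derivative, where $\pi_\St(u)$ is an angular operator that is polynomial in $u$. The primitives used here can be chosen to vanish at $u=0$. A weak burst then changes $N$ by $\int du\,\pi_\St\,\delta w$. This depends only on the moments of the burst, so we write it as $\mathcal B(\St,\delta W)$.

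In a tail, the change of $N$ is instead governed by the $1/u$ term of the source, to which the total derivative does not contribute. This term extracts from $\delta w$ exactly the moments encoded in $\T_\pm$. Hence, on the early and late portions,
\begin{equation}\label{eq:dN}
dN=\mathcal B(\St,dW)\,,
\end{equation}
with the same bilinear map $\mathcal B$ that governs weak bursts at order $G$. Across the encounter, $N$ jumps as it does at order $G$ for the burst $W_0$.

Finally, we need the value of $N$ for the solution $H$. By rotational symmetry and scaling, it is $\G[\T]_{\rm low}$, where $\T$ is the tail of $H$ and $\G$ multiplies each low harmonic at each order by a number. None of these numbers vanishes. Otherwise \eqref{eq:transport} and homogeneity would set $X_j=0$ for all $j>\ell$ in that harmonic. The solution would then be a purely outgoing wave, which is singular at $r=0$.

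\subsection{Matching}
\label{ssec:match}

At the two ends of the path, $s=t$, the wave-zone fields must agree with the bulk. The state is there the one of the incoming or outgoing lines, and \eqref{eq:path} gives
\begin{equation}\label{eq:high}
\St_{\rm out}(t)-\St_{\rm in}(t)=\D\,W(t)\,.
\end{equation}
In the high harmonics, this says that $W$ is given by the soft factors of lines with running offsets. Its LL part is the sector discussed in \cite{Fontaine}.

For each $t$, Eq.~\eqref{eq:high} also ensures that there is a linear process with these lines and with waveform $W(t)$. The low harmonics can be adjusted freely by multipole sources in a bounded region. The $t$-derivative of \eqref{eq:high} fixes $\D(\T_++\T_-)$ in terms of the drift of the lines. The identical relation holds at order $G$ for that linear process, where $\T_+$ is known from Section~\ref{ssec:G}. This proves the second equation in \eqref{eq:target} for the high harmonics.

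For the low harmonics, consider at order $G$ all linear processes that start from $\St_{\rm in}(t)$. If one ends on straight lines, Section~\ref{ssec:G} gives its final value of $N$,
\begin{equation}\label{eq:Nlin}
N=N_{\rm et}-\G\,[2iGE\omega W]_{\rm low}\,,
\end{equation}
where $N_{\rm et}$ is the late-time value for the eternal outgoing lines in the same Bondi frame. The combination $N+\G[2iGE\omega W]_{\rm low}$ therefore depends only on the final state.

This remains true when the final state is not a set of lines. Two processes that end in the same state can be completed by a common burst, which adds the same amounts to $N$ and to $W$. Calling the combination $\mathcal N(\St)$ and appending a weak burst, we obtain
\begin{equation}
\mathcal B(\St,\delta W)=\delta\mathcal N(\St)-\G\,[2iGE\omega\,\delta W]_{\rm low}\,.
\end{equation}
We can now integrate \eqref{eq:dN} along the true path, including the jump at the encounter. The result is \eqref{eq:Nlin} with $W=W(t)$. On the other hand, the late bulk solution has $N=N_{\rm et}+\G[\T_++\frac12\C_{\rm out}]_{\rm low}$. Since $\G$ is invertible, \eqref{eq:target} holds in the low harmonics too.

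To close the induction, suppose that $H$ first acquires a part of depth $d\le0$ at some order in $G$. Its high harmonics would add $\int_t^s\D\T_+$ to the $X_n$, which at $s=0$ has depth $d-1<0$. Its low harmonics would add a $u^0$ term of depth $d\le0$. On the early side, all terms have non-negative depth and the low harmonics have positive depth, and \eqref{eq:transport} preserves both properties. Neither contribution can be matched, so both vanish. This completes the derivation of \eqref{eq:RG}.

The same matching determines the tails at higher depth, although not in closed form. The bulk solutions are polynomial in $G$ and in the offsets, and analytic in the momenta as long as the velocities within each state are distinct. The encounter enters only through the $u$-integration of \eqref{eq:transport}, that is, through iterated integrals of $\partial_uw$ and its derivatives with polynomial weights. Those linear in $\partial_uw$ are the moments contained in $W_0$. These are the properties used in Section~\ref{ssec:NLL}.

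\section{Conclusions}

The highest logarithm at each loop order of the scattering waveform is determined by tree-level data, for any value of $\omega b$. For two bodies, all towers share the elementary factor in \eqref{eq:main}. This gives a constraint on future multiloop waveforms that involves an entire function of the frequency. Combined with the 2PM radial action, the same evolution equation yields the NLL spectrum \eqref{eq:NLLeven} at even orders in $G$.

The NLL tower is not yet complete. The functions $R_n$ in \eqref{eq:NLL} are needed for the spectrum at order $G^{2n+1}$ with $n\ge2$. They require the transport equations at the next depth, including cubic terms in the low harmonics. Radiated energy and angular momentum enter \eqref{eq:NLL} at relative order $G^3$ and have not been included. It would also be useful to compare the low harmonics of \eqref{eq:Nbody} at vanishing offsets with the many-body conjecture of \cite{KKMSS}.

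\appendix

\section{Useful integrals}
\label{app:int}

\subsection{Three light cones}

Integrals such as \eqref{eq:kerneldef} are familiar from early PM calculations \cite{KT,Westpfahl}. We have $G_R(z)=\theta(z^0)\delta(z^2)/2\pi$. The two future cones meet only if $y-y'$ is not timelike, and we choose $y,y'=(0,0,0,\pm d/2)$. Their delta functions combine into $\delta(z^3)\,\delta(z_\parallel^2+d^2/4)/2d$, with $z_\parallel=(z^0,z^1,z^2)$.

Boost to the frame where $X_\parallel=(T,0,0)$. The third delta function fixes $z^0$ with Jacobian $1/2T$, and the remaining two-dimensional integral equals $\pi$. Hence $Z=1/(32\pi^2dT)$ when $X$ lies in the future of both points, and $Z=0$ otherwise. Covariantly, $d^2T^2=-d^2X^2+[X\cdot(y-y')]^2$, with $X$ measured from the midpoint. For a distant detector,
\begin{equation}
dT\simeq r\sqrt{(u_y-u_{y'})^2+d^2(2u-u_y-u_{y'})/r}\,.
\end{equation}
Equation~\eqref{eq:kernel} follows from $(\xi^2+\epsilon)^{-1/2}=\mathrm{Pf}\,|\xi|^{-1}-\delta(\xi)\log(\epsilon/4)+o(1)$. The condition $d^2\ge0$ holds automatically when $u_y=u_{y'}$.

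\subsection{Angular integrals}

Let $\hat e$ be the direction of motion of body 1, $c=\hat n\cdot\hat e$, and
\begin{equation}
D=\frac1{E_1-pc}+\frac1{E_2+pc}\,,\qquad U=\frac{E_2-E_1+pc}{E}\,,\qquad\zeta=1-c^2\,.
\end{equation}
The transverse offsets are $E_2\vec b/E$ and $-E_1\vec b/E$. With a purely spatial polarization, \eqref{eq:F} gives
\begin{equation}
f=p^2D\,(\eps\cdot\hat e)^2\,,\qquad g^J=p\,(\eps\cdot\hat e)(\eps\cdot b)+(\hat n\cdot\vec b\,)\,Uf\,.
\end{equation}
A small deflection changes $\hat e$ by $-\Theta\hat b$ and $f$ by $\delta f$. Since $\langle g^J\cdot f\rangle=0$, we have $J\Theta\K=-2\langle g^J\cdot\delta f\rangle$. Take the transverse-traceless parts and integrate over the azimuth. Denoting $\frac12\int_{-1}^1dc$ by a bar and $d/dc$ by a prime,
\begin{equation}
\Phi=\frac{p^4}{2}\,\overline{\zeta^2D^2}\,,\qquad
\K=p^2\,\overline{\zeta\left[D+(c-p\zeta UD)\left(cD-\tfrac12\zeta D'\right)\right]}\,.
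\end{equation}
We integrate the terms containing $D'$ by parts and use $pcUD=E_1E_2D/E-1$. This gives
\begin{equation}
\frac{\K}{p^2}=\overline{\zeta^2D}+\frac{1}{4E}\,\overline{(2E_1E_2-p^2\zeta)\,\zeta^2D^2}
=\overline{\zeta D}+\frac{E_1E_2-p^2}{4E}\,\overline{\zeta^2D^2}\,.
\end{equation}
The last step uses $(cD)'=(E_1E_2+p^2c^2)D^2/E$ and one more integration by parts. For $a=\coth\eta$,
\begin{equation}
\overline{\zeta/(a-c)}=a-(a^2-1)\eta\,,\qquad\overline{\zeta^2/(a-c)}=(a^2-1)^2\eta-a^3+\tfrac53a\,.
\end{equation}
These integrals at $a=E_{1,2}/p$, together with the $a$-derivative of the second, give \eqref{eq:Phi} and \eqref{eq:K}.

\section{Expansion of the tree-level logarithm}
\label{app:C}

Choose the gauge $\eps\cdot v_2=0$ and set $y_2=0$. The phase in \eqref{eq:C} is then $e^{-ik\cdot b}e^{iq_\perp\cdot b}$. With $\mu=\omega_1/p_\infty$ and $\lambda=\sigma\omega_1\omega_2/p_\infty^2$, the constraints on $q_1$ and $q_2$ give
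\begin{equation}
\begin{gathered}
q_2^2=q_\perp^2+\mu^2\,,\qquad q_1^2=q_\perp^2-2k\cdot q_\perp+2\lambda-\mu^2\,,\qquad
\mathcal Q=-2\eps\cdot q_\perp+(2\mu^2+q_1^2)A\,,\\
\eps_\perp^2=-\mu^2A^2\,,\qquad\eps_\perp\cdot k_\perp=(\mu^2-\lambda)A\,,\qquad k_\perp^2=2\lambda-\frac{\omega_1^2+\omega_2^2}{p_\infty^2}\,.
\end{gathered}
\end{equation}
We expand \eqref{eq:M} through $|q_\perp|^{-4}$. The average of $2j$ unit vectors in the plane is the sum over their pairings divided by $2^jj!$. This yields
\begin{align}
[M]_{-2}&=-p_\infty h\,\omega_1\omega_2A^2\,,\qquad\qquad
[(q_\perp\cdot b)M]_{-2}=p_\infty h\,\omega_1\omega_2A\beta_2\,,\\
[(q_\perp\cdot b)^2M]_{-2}&=-\frac{\omega_1\omega_2}{p_\infty^2}\left[\sigma(2\sigma^2-1)\beta_2^2+2\sigma A\beta_2\,k\cdot b+\frac{(2\sigma^2-3)\,\omega_1\omega_2b^2A^2}{2p_\infty^2}\right].
\end{align}
In the last line we used the vanishing of the Gram determinant of $b$, $\eps_\perp$ and $k_\perp$. Multiplying by the expansion of $e^{-ik\cdot b}$ and using $\beta_1=\beta_2+A\,k\cdot b$ gives \eqref{eq:Cexp}. The result is symmetric under exchange of the two bodies through $\Ord(b^2)$, which checks this asymmetric calculation.

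\end{document}
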